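\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\ovQ{\overline{\Q}}
\def\fa{\mathfrak{a}}
\def\p{\mathfrak{p}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\dv}{div}

\title[Multiplicative independence in orbits]{Multiplicative independence in orbits of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P15, 37P05, 11J68, 11G50}

\begin{document}

\begin{abstract}
We prove that, outside a set of indices of density zero, every multiplicative relation among the elements of finitely many orbits of rational maps over $\ovQ$ comes from identities between functions. Neither the number of terms nor the exponents are restricted. This answers a density form of a question of Young. For a single orbit, we show that the first $N$ terms generate a group of rank $N-O(\sqrt N)$, and that at most $2|S|+O(\log(|S|+1))$ terms are $S$-integral, apart from the usual exceptional maps. We also find the sharp exponent for the number of minimally dependent tuples in a product of $n$ orbits. All results are unconditional.
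\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\ovQ(X)$ have degree at least $2$, and write $f^m$ for its $m$-th iterate. A point $x\in\P^1(\ovQ)$ is \emph{wandering} if its orbit $x,f(x),f^2(x),\ldots$ is infinite. One expects the terms of such an orbit to be multiplicatively independent of each other, and of the terms of other orbits, unless the maps themselves force a relation.

For two polynomial orbits, and one term from each, this is understood. Ghioca, Tucker and Zieve \cite{GTZ} showed that two nonlinear polynomials whose orbits meet infinitely often have a common iterate. Young \cite[Theorem~1.3]{Young} replaced equality by multiplicative dependence, and then posed the following problem.

\begin{question}[{\cite[Question~1.5]{Young}}]\label{Q}
Suppose that a product of $n$ orbits of nonlinear polynomials, none of them a monomial, contains infinitely many multiplicatively dependent tuples with no coordinate a root of unity. Must suitable iterates of the polynomials, possibly after semiconjugation, satisfy a multiplicative identity?
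\end{question}

Young's argument turns a relation between two numbers into a superelliptic equation, and he explains why this breaks down for three. Relations inside a single orbit are also difficult. Those with two terms are studied in \cite{BOSS,OSSZ}. Longer ones would be controlled by the existence of primitive prime divisors. This is known when $0$ is preperiodic \cite{FG,IS} and for some special families, but in general it has only been deduced from conjectures such as $abc$ \cite{GNT}; see \cite[\S1.4]{BOSS}.

In this paper we answer Question~\ref{Q} up to a set of indices of density zero. We allow arbitrary rational maps, and any number of terms from each orbit. Fix $f_1,\ldots,f_n\in\ovQ(X)$ of degree at least $2$, and for each $i$ a wandering point $x_i\in\P^1(\ovQ)$ of $f_i$. We call $f_i^m(x_i)$ a \emph{term of index $m$}. A \emph{monomial} is a function $aX^k$ with $k\in\Z$.

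\begin{definition}\label{def:functional}
Let $u_j$ be a term of the $i_j$-th orbit, for $1\le j\le s$. A product $u_1^{k_1}\cdots u_s^{k_s}$ is \emph{functional} if there exist a smooth projective curve $C$, an endomorphism $\varphi$ of $C$, a point $z\in C(\ovQ)$, non-constant rational functions $\pi_j$ on $C$ and integers $r_j\ge1$ such that
$$
\pi_j\circ\varphi=f_{i_j}^{r_j}\circ\pi_j,\qquad \pi_j(z)=u_j\qquad(1\le j\le s),
$$
and either $\pi_1^{k_1}\cdots\pi_s^{k_s}$ is constant, or $C=\P^1$ and both this product and $\varphi$ are monomials. The exponents $k_j$ denote ordinary powers.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\Gamma\subset\ovQ^\times$ be a group of finite rank. There is a set $E\subset\Z_{\ge0}$ of density zero with the following property. If $u_1,\ldots,u_s$ are any number of terms with indices outside $E$, and
$$
u_1^{k_1}\cdots u_s^{k_s}\in\Gamma
$$
for non-zero integers $k_j$, then $\{1,\ldots,s\}$ can be partitioned so that the product over each part is functional.
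\end{theorem}

Functional products cannot be avoided. Evaluating one at $\varphi^m(z)$ gives relations modulo a fixed finitely generated group whose indices run through arithmetic progressions. On the other hand, we do not prove that $E$ can be taken finite, and we only treat algebraic coefficients and starting points. So Question~\ref{Q} in its original form is not settled here.

Call the orbits of $x$ under $f$ and of $y$ under $g$ \emph{related} if some point $(f^m(x),g^l(y))$ lies on an irreducible curve in $\P^1\times\P^1$ which is invariant under $(f^r,g^s)$ for some $r,s\ge1$.

\begin{corollary}\label{cor:unrelated}
Suppose that no $f_i$ is a monomial and that the $n$ orbits are pairwise unrelated. Then there is a set $E$ of density zero such that the numbers $f_i^m(x_i)$, with $1\le i\le n$ and $m\notin E$, are multiplicatively independent modulo $\Gamma$. If $n=1$, one can take $|E\cap[0,N]|\ll\sqrt N$.
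\end{corollary}

For one orbit the method says more. Let $K$ be a number field, let $f\in K(X)$ have degree at least $2$, and let $x\in\P^1(K)$ be wandering. Let $\beta\in\P^1(K)$ be \emph{non-exceptional}, meaning that its backward orbit is infinite. Put $\fa_m=\prod\p^{e_\p}$, where $e_\p$ is the largest integer such that $f^m(x)\equiv\beta\pmod{\p^{e_\p}}$ in $\P^1$. We omit the index, if there is one, with $f^m(x)=\beta$. Thus $\fa_m$ is the numerator of $f^m(x)$ if $\beta=0$, and its denominator if $\beta=\infty$.

\begin{theorem}\label{thm:single}
\begin{enumerate}
\item[(a)] There is a constant $c=c(K,f,\beta)$ such that, for every $t\ge1$, any $t$ of the ideals $\fa_m$ with $m\ge c\log(t+1)$ generate a group of rank at least $t/2$. If $x=\beta$, they are multiplicatively independent.
\item[(b)] The ideals $\fa_1,\ldots,\fa_N$ generate a group of rank $N-O(\sqrt N)$. In particular, their product has at least $N-O(\sqrt N)$ distinct prime factors.
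\end{enumerate}
\end{theorem}

Primitive prime divisors would give $N-O(1)$ in (b). The main term in the count of primes cannot be increased without showing that a positive proportion of the Fermat numbers are composite.

Silverman \cite{Sil93} proved that an orbit contains only finitely many $S$-integers unless $f^2$ is a polynomial. Hsia and Silverman \cite{HS} bounded their number by $O(4^{|S|})$ (see also \cite{KLS}), and Yap \cite{Yap} improved this to $O(|S|^{1+\varepsilon})$. Part (a) gives a linear bound with an absolute leading constant. It also gives a bound for groups which depends only on the rank, however many primes divide the generators.

\begin{corollary}\label{cor:integral}
\begin{enumerate}
\item[(a)] For every finite set $S$ of places of $K$ containing the archimedean ones, at most $2|S|+O(\log(|S|+1))$ of the ideals $\fa_m$ are supported on $S$.
\item[(b)] If $f$ is not a monomial, then a subgroup of $K^\times$ of rank $r$ contains at most $4r+O(\log(r+2))$ terms of the orbit of $x$.
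\end{enumerate}
The implied constants depend only on $K$, $f$ and, in \textup{(a)}, $\beta$.
\end{corollary}

Unlike \cite{HS,Yap}, we do not track the dependence on $f$ and $\beta$.

Finally, we consider the counting problem of \cite{Young}. Let $M(N)$ be the number of $(m_1,\ldots,m_n)\in[1,N]^n$ for which $f_1^{m_1}(x_1),\ldots,f_n^{m_n}(x_n)$ lie in $\ovQ^\times$ and are multiplicatively dependent. Let $M^*(N)$ count those for which, in addition, no proper subtuple is dependent. Young proved that $M(N)\ll N^n/\log N$ for integer polynomials generating rigid divisibility sequences. He also proved that $M(N)\ll N^{n-1}$ when the $n$ orbits coincide, assuming $abc$ or that $0$ is periodic and satisfies a ramification condition \cite[Theorems~1.7 and~1.8]{Young}. None of these hypotheses is needed.

\begin{theorem}\label{thm:count}
If no $f_i$ is a monomial, then
$$
M^*(N)\ll N^{\lfloor n/2\rfloor}\qquad\text{and}\qquad M(N)\ll N^{n-1}.
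$$
For every $n\ge2$, both exponents are best possible.
\end{theorem}

Here $U\ll V$ and $U=O(V)$ mean that $|U|\le cV$ for a constant $c$, and $U\asymp V$ means $U\ll V\ll U$.

The proofs rest on Proposition~\ref{prop:bessel}, which bounds the mean square of weighted greatest common divisors of $x-\alpha$ and $y-\beta$ as $\alpha,\beta$ vary. It behaves like Bessel's inequality, and it does not depend on which primes occur. We prove it by the two-variable method of Thue, Siegel and Dyson, in the spirit of Bombieri \cite{Bom}. Counting the conditions on an auxiliary section was used to bound unweighted greatest common divisors by Garc\'ia-Fritz and Pasten \cite{GP}, and along orbits by Matsuzawa \cite{Mat}. The dynamical input is that a map is injective on each of its cycles modulo a prime. This forces the recurring primes of two distant terms to select the same preimage of $\beta$, and Proposition~\ref{prop:bessel} shows that such primes cannot carry much weight in both.

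The paper is arranged as follows. In \S\ref{sec:prelim} we collect facts on local heights, two lemmas of linear algebra, and the lemmas of Siegel and Roth. We prove the mean square bound in \S\ref{sec:bessel}. In \S\ref{sec:single} we prove Theorem~\ref{thm:single}(a) and Corollary~\ref{cor:integral}. Theorem~\ref{thm:main}, Corollary~\ref{cor:unrelated} and Theorem~\ref{thm:single}(b) are proved in \S\ref{sec:main}, and Theorem~\ref{thm:count} in \S\ref{sec:count}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Local heights}

Let $K$ be a number field and $S_0$ a finite set of places containing the archimedean ones. Absolute values are normalised so that the absolute logarithmic height is $h(u)=\sum_v\log^+|u|_v$. The height of a polynomial is the projective height of its coefficients.

A \emph{vector} is a finitely supported real function $a$ on the places outside $S_0$. Its norm is $\|a\|=\sum_v|a(v)|$. Inequalities, maxima and minima of vectors are taken pointwise, and $a^+=\max(a,0)$. We regard $a$ as a vector over a finite extension $L$ by putting $a(v')=a(v)[L_{v'}:K_v]/[L:K]$ for $v'\mid v$. This is compatible with all the constructions below, so we extend the field when convenient.

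Let $C$ be $\P^1$, or a curve of genus one with a smooth projective model over the $S_0$-integers. For distinct $P,P'\in C(K)$ put $\lambda(P,P')(v)=-j\log|\varpi_v|_v$, where $\varpi_v$ is a uniformiser and $j$ is the largest integer with $P\equiv P'\pmod{\varpi_v^j}$. Put $\lambda(P,P)=\infty$. For finite points of $\P^1$,
\begin{equation}\label{eq:chordal}
\lambda(x,y)(v)=-\log|x-y|_v+\log^+|x|_v+\log^+|y|_v.
\end{equation}
We use the following standard properties:
\begin{gather}
\lambda(P,P'')\ge\min(\lambda(P,P'),\lambda(P',P'')),\label{eq:ultra}\\
\|\lambda(P,P')\|\ll h(P)+h(P')+1\qquad(P\ne P'),\label{eq:liouville}\\
\lambda(\psi(P),\beta)=\sum_{\psi(\alpha)=\beta}e_\psi(\alpha)\lambda(P,\alpha).\label{eq:pullback}
\end{gather}
In genus one, $h$ is the height attached to any fixed non-constant function on $C$. Formula \eqref{eq:pullback} is the projection formula, with $e_\psi$ the ramification index. It holds whenever $\psi$ has \emph{good reduction}, that is, extends to a finite morphism of the models. It implies that $\lambda(\psi(P),\psi(P'))\ge\lambda(P,P')$. For $u\in K^\times$ put $\nu(u)(v)=-\log|u|_v$, so that
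$$
\nu(u)=\lambda(u,0)-\lambda(u,\infty),\qquad|\nu(u)|=\lambda(u,0)+\lambda(u,\infty).
$$

A \emph{system} consists of a curve $C$ as above and finite maps $\varphi\colon C\to C$, $\pi\colon C\to\P^1$ and $g\colon\P^1\to\P^1$ with good reduction, such that $\pi\circ\varphi=g\circ\pi$ and $d=\deg g\ge2$. The basic example has $C=\P^1$ and $\pi$ the identity. For a wandering point $z\in C(K)$ we write
$$
z_m=\varphi^m(z),\qquad h_m=d^m\hat h_g(\pi(z)),
$$
where $\hat h_g$ is the canonical height. Then $h(\pi(z_m))=h_m+O(1)$, and $h_m\gg d^m$ uniformly in $z$ by Northcott's theorem.

\begin{lemma}\label{lem:mass}
Let $\beta\in C(K)$ be non-exceptional for $\varphi$. There is $m_0$ such that $z_m\ne\beta$ and $\|\lambda(z_m,\beta)\|\asymp h_m$ for all $m\ge m_0$. Neither $m_0$ nor the implied constants depend on $z$.
\end{lemma}

\begin{proof}
The sum over all places of the local heights of $z_m$ relative to $\beta$ is $\asymp h_m$ for large $m$. For each $\varepsilon>0$, the places in $S_0$ contribute at most $\varepsilon h_m$ once $m$ exceeds a bound independent of $z$. On $\P^1$ this is Silverman's theorem \cite{Sil93} in the uniform form \cite[Theorem~11(c)]{HS}; see also \cite[Lemma~2.5]{BOSS}. In genus one it is Siegel's theorem \cite[Theorem~IX.3.1]{AEC}.
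\end{proof}

Recall that exceptional points are periodic and that there are at most two of them. If there are two, then moving them to $0$ and $\infty$ turns $\varphi$ into a monomial. There are none in genus one.

\subsection{The overlap of two vectors}

Since we do not control the exponents in a relation, we need a greatest common divisor which allows rescaling. For vectors $a,b\ge0$, define their \emph{overlap} by
$$
\<a,b\>=\sup_{\tau>0}\|\min(\tau a,\tau^{-1}b)\|.
$$
It is increasing and subadditive in each argument, and $\<sa,tb\>=\sqrt{st}\,\<a,b\>$ for $s,t\ge0$. Since $\min(\tau a,\tau^{-1}b)\le\sqrt{ab}=\sqrt{\min(a,b)\max(a,b)}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\<a,b\>^2\le\|a\|\,\|b\|,\qquad\<a,b\>^2\le\|\min(a,b)\|\,(\|a\|+\|b\|).
\end{equation}

Terms with nearby indices have small overlap. The reason is the familiar fact that a common divisor of $f^m(x)$ and $f^l(x)$ divides $f^{l-m}(0)$.

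\begin{lemma}\label{lem:near}
In a system, let $\beta,\beta'\in C(K)$ be non-exceptional. If $m_0\le m\le l$ and $\varphi^{l-m}(\beta)\ne\beta'$, then, uniformly in $z$,
$$
\<\lambda(z_m,\beta)/h_m,\ \lambda(z_l,\beta')/h_l\>^2\ll d^{l-2m}.
$$
\end{lemma}

\begin{proof}
We have $\lambda(z_m,\beta)\le\lambda(z_l,\varphi^{l-m}(\beta))$. By \eqref{eq:ultra}, the minimum of $\lambda(z_m,\beta)$ and $\lambda(z_l,\beta')$ is therefore at most $\lambda(\varphi^{l-m}(\beta),\beta')$. This has norm $O(d^{l-m})$ by \eqref{eq:liouville}. Now apply \eqref{eq:CS} and $h_m\gg d^m$.
\end{proof}

The next two lemmas convert information about overlaps into information about rank. The first is Auerbach's lemma. The second uses the normalisation of Lewis \cite{Lewis}, whose short proof we include.

\begin{lemma}\label{lem:auerbach}
If $V$ is a space of vectors of dimension $r$, there is a vector $G\ge0$ such that $\|G\|\le r$ and $|a|\le\|a\|G$ for all $a\in V$.
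\end{lemma}

\begin{proof}
Choose unit vectors $a_1,\ldots,a_r\in V$ whose determinant is as large as possible. By Cramer's rule, the coordinates of $a$ in this basis have absolute value at most $\|a\|$. Take $G=\sum|a_i|$.
\end{proof}

\begin{lemma}\label{lem:corank}
Let $(w_u)_{u\in U}$ be a finite family of non-negative vectors. Suppose that $\sum t_u\le\kappa\|\max_ut_uw_u\|$ for all real $t_u\ge0$. Then the space of real linear relations among the $w_u$ has dimension at most
$$
\kappa^2\sum_{u\ne u'}\<w_u,w_{u'}\>^2.
$$
\end{lemma}

\begin{proof}
Let the dimension be $c\ge1$. A basis of the space of relations is a family of points $\eta_u\in\R^c$ with $\sum_uw_u(v)\eta_u=0$ for all $v$. Among the bases with $\sum|\eta_u|=c$, where $|\cdot|$ is the Euclidean norm, choose one of maximal determinant with respect to a fixed basis. Discard the $u$ with $\eta_u=0$, and write $\eta_u=t_u\xi_u$ with $t_u>0$ and $|\xi_u|=1$.

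Let $A$ be a $c\times c$ matrix. To first order in $\varepsilon$, replacing each $\eta_u$ by $(I+\varepsilon A)\eta_u$ multiplies the determinant by $1+\varepsilon\operatorname{tr}A$, and multiplies $(\sum|\eta_u|)^c$ by $1+\varepsilon\sum t_u\,\xi_u\cdot A\xi_u$. By maximality these factors agree for every $A$. Hence $\sum t_u\xi_u\xi_u^{\mathsf T}=I$, and taking the trace of the square gives
\begin{equation}\label{eq:lewis}
\sum_{u,u'}t_ut_{u'}(\xi_u\cdot\xi_{u'})^2=c.
\end{equation}

At a place $v$, let $u$ maximise $t_uw_u(v)$. Taking the scalar product of $\sum_{u'}t_{u'}w_{u'}(v)\xi_{u'}=0$ with $\xi_u$ gives
$$
t_uw_u(v)\le\sum_{u'\ne u}|\xi_u\cdot\xi_{u'}|\min(t_uw_u(v),t_{u'}w_{u'}(v)).
$$
Summing over $v$, we obtain
$$
c/\kappa\le\sum_{u\ne u'}|\xi_u\cdot\xi_{u'}|\sqrt{t_ut_{u'}}\,\<w_u,w_{u'}\>.
$$
The lemma follows from the Cauchy--Schwarz inequality and \eqref{eq:lewis}.
\end{proof}

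\subsection{The lemmas of Siegel and Roth}

The following form of Siegel's lemma comes from the theorem of Bombieri and Vaaler \cite{BV}, \cite[Theorem~2.9.4]{BG}, on bounding the height of the subspace by Hadamard's inequality.

\begin{lemma}\label{lem:siegel}
Suppose that a subspace of $\overline K^{\,R}$ is defined over $K$, and is cut out by at most $R/2$ linear forms with algebraic coefficients, each of height at most $H$. Then it contains a non-zero point of $K^R$ of height at most $H+\frac12\log R+O_K(1)$.
\end{lemma}

Write $\partial_{i,j}=\frac1{i!\,j!}\frac{\partial^{i+j}}{\partial X^i\partial Y^j}$. We need Roth's lemma in two variables only.

\begin{lemma}[{\cite[Lemma~6.3.7]{BG}}]\label{lem:roth}
Let $P\in\ovQ[X,Y]$ be non-zero, with partial degrees at most $D_1,D_2\ge1$. Let $x,y\in\ovQ$ and $0<\sigma\le1/2$. Suppose that
$$
D_2\le\sigma D_1\qquad\text{and}\qquad\min(D_1h(x),D_2h(y))\ge\sigma^{-1}(h(P)+8D_1).
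$$
Then $\partial_{i,j}P(x,y)\ne0$ for some $i,j$ with $i/D_1+j/D_2\le4\sqrt\sigma$.
\end{lemma}

\section{A mean square bound for common divisors}\label{sec:bessel}

By \eqref{eq:CS}, each term of the sum below is $O(h(x)h(y))$. We show that the whole sum obeys the same bound.

\begin{prop}\label{prop:bessel}
There is a constant $c_1=c_1(K)$ with the following property. Let $Q\ge2$ be an integer. Let $A,B\subset\P^1(\overline K)$ be stable under $\mathrm{Gal}(\overline K/K)$, each consisting of at most $Q$ points of height at most $Q$. Then there is a finite union of curves $Z\subset\P^1\times\P^1$ such that
$$
\sum_{\alpha\in A}\sum_{\beta\in B}\<\lambda(x,\alpha),\lambda(y,\beta)\>^2\ll h(x)h(y),
$$
with an absolute implied constant, whenever $x,y\in\P^1(K)$ have height at least $Q^{c_1}$ and one of the following holds:
\begin{enumerate}
\item[(i)] $h(x)/h(y)$ or $h(y)/h(x)$ is at least $Q^{c_1}$;
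\item[(ii)] $(x,y)\notin Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Implied constants in this proof depend only on $K$, and $c_1$ is taken large in terms of them. Choose an integer $j\in[0,2Q]$ outside $A\cup B$. The map $X\mapsto1/(X-j)$ preserves $\lambda$ and changes heights by at most $Q$. So, after doubling $Q$ and enlarging $c_1$, we may assume that $\infty\notin A\cup B$. By symmetry we may assume that $h(y)\ge h(x)$.

\smallskip\noindent\emph{Step 1: separating the supports.}
Put $\mu(x,\alpha)(v)=\log^+(1/|x-\alpha|_v)$, and define
$$
\theta=\sum_{\substack{\alpha,\alpha'\in A\\ \alpha\ne\alpha'}}\mu(\alpha,\alpha'),\qquad a_\alpha=\frac{(\mu(x,\alpha)-\theta)^+}{h(x)}.
$$
The $a_\alpha$ have norm at most $2$. They have disjoint supports, by the ultrametric inequality. By \eqref{eq:chordal} we have $\lambda(x,\alpha)(v)\le\mu(x,\alpha)(v)+2\log^+|\alpha|_v$. Hence $\lambda(x,\alpha)$ is at most $h(x)a_\alpha$ plus a non-negative vector of norm $O(Q^3)$.

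Define $b_\beta$ from $y$ and $B$ in the same way, and put $\delta_{\alpha\beta}=\<a_\alpha,b_\beta\>$. Subadditivity and \eqref{eq:CS} give
$$
\<\lambda(x,\alpha),\lambda(y,\beta)\>\le(\delta_{\alpha\beta}+1/Q)\sqrt{h(x)h(y)}.
$$
Let $\Omega$ be the set of pairs with $\delta_{\alpha\beta}\ge1/Q$, and put $\Delta=(\sum_\Omega\delta_{\alpha\beta}^2)^{1/2}$. It suffices to prove that $\Delta\le16$. We may assume that $\Omega\ne\emptyset$, and we note that $\Delta\le2Q$.

For each pair in $\Omega$, the supremum defining $\delta_{\alpha\beta}$ is attained at some $\tau_{\alpha\beta}$. Since $\delta_{\alpha\beta}\le2\min(\tau_{\alpha\beta},\tau_{\alpha\beta}^{-1})$, we have $1/(2Q)\le\tau_{\alpha\beta}\le2Q$. As $x,y\in K$, the number $\delta_{\alpha\beta}$ is constant on Galois orbits of pairs, and we may choose $\tau_{\alpha\beta}$ to be so too. Put
$$
s_{\alpha\beta}=\frac{\tau_{\alpha\beta}\delta_{\alpha\beta}}{2\Delta},\qquad t_{\alpha\beta}=\frac{\delta_{\alpha\beta}}{2\tau_{\alpha\beta}\Delta}.
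$$
Both numbers are at least $1/(8Q^3)$, and
\begin{equation}\label{eq:weights}
\sum_\Omega s_{\alpha\beta}t_{\alpha\beta}=\frac14,\qquad\sum_\Omega\|\min(s_{\alpha\beta}a_\alpha,t_{\alpha\beta}b_\beta)\|=\frac\Delta2.
\end{equation}

\smallskip\noindent\emph{Step 2: the auxiliary polynomial.}
Put $D_2=24Q^3$, $H=D_2h(y)$ and $D_1=\lceil H/h(x)\rceil$. Then $D_1\ge D_2$ and $H\le D_1h(x)\le2H$. On polynomials $P$ of partial degrees at most $D_1,D_2$, impose the conditions
$$
\partial_{i,j}P(\alpha,\beta)=0\qquad\text{for }(\alpha,\beta)\in\Omega,\quad i<s_{\alpha\beta}D_1,\quad j<t_{\alpha\beta}D_2.
$$
Since $s_{\alpha\beta}D_1$ and $t_{\alpha\beta}D_2$ are at least $3$, \eqref{eq:weights} shows that there are at most $(4/3)^2D_1D_2/4<D_1D_2/2$ conditions. They form a Galois stable set, and each has height $O(QD_1)$. Lemma~\ref{lem:siegel} gives a non-zero solution $P\in K[X,Y]$ with $h(P)\ll QD_1$.

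\smallskip\noindent\emph{Step 3: non-vanishing.}
Suppose that (i) holds. Then $D_2\le Q^{-c_1}D_1$ and $H\ge Q^{c_1}D_1/2$, so Lemma~\ref{lem:roth} applies with $\sigma=(64Q^3)^{-2}$. It gives a derivative $P^*=\partial_{i_0,j_0}P$ with $P^*(x,y)\ne0$ and $i_0/D_1+j_0/D_2\le1/(16Q^3)$.

If (i) fails, then the degree and height of $P$ are bounded in terms of $K$ and $Q$. Up to scalars, only finitely many polynomials over $K$ satisfy these bounds. Let $Z$ be the union of the curves they define. Under (ii) we then have $P(x,y)\ne0$, and we put $P^*=P$.

In both cases $h(P^*)\ll QD_1$, and $\partial_{i,j}P^*(\alpha,\beta)=0$ whenever $(\alpha,\beta)\in\Omega$, $i<s_{\alpha\beta}D_1/2$ and $j<t_{\alpha\beta}D_2/2$.

\smallskip\noindent\emph{Step 4: the product formula.}
Let $|P^*|_v$ be the largest absolute value of a coefficient of $P^*$. At each non-archimedean place,
\begin{equation}\label{eq:trivial}
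\log|P^*(x,y)|_v\le\log|P^*|_v+D_1\log^+|x|_v+D_2\log^+|y|_v.
\end{equation}
The same holds at the archimedean places with a total error $O(D_1)$.

For a given $v$, there is at most one pair $(\alpha,\beta)\in\Omega$ with $a_\alpha(v)>0$ and $b_\beta(v)>0$. For this pair $|x-\alpha|_v<1$ and $|y-\beta|_v<1$, so $\log^+|\alpha|_v=\log^+|x|_v$ and $\log^+|\beta|_v=\log^+|y|_v$. Every monomial $(X-\alpha)^i(Y-\beta)^j$ in the Taylor expansion of $P^*$ has $i\ge s_{\alpha\beta}D_1/2$ or $j\ge t_{\alpha\beta}D_2/2$. Hence we may subtract
$$
\tfrac12H\min(s_{\alpha\beta}a_\alpha(v),t_{\alpha\beta}b_\beta(v))
$$
from the right side of \eqref{eq:trivial}. Summing over all places and using \eqref{eq:weights}, we get
$$
H\Delta/4\le D_1h(x)+D_2h(y)+O(QD_1)\le4H.
$$
Thus $\Delta\le16$.
\end{proof}

\section{Prime divisors in a single orbit}\label{sec:single}

\subsection{New and recurring primes}\label{subsec:recur}

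Let $f\in K(X)$ have degree $d\ge2$ and good reduction outside $S_0$. Let $x\in\P^1(K)$ be wandering, and let $\beta\in\P^1(K)$ be \emph{non-periodic}. Put
$$
z_m=f^m(x),\qquad h_m=d^m\hat h_f(x),\qquad w_m=\lambda(z_m,\beta)/h_m.
$$
Then $\|w_m\|\asymp1$ for $m\ge m_0$. No constant in this section depends on $x$.

The sets $f^{-k}(\beta)$ are pairwise disjoint and have bounded height. If $f^k(\alpha)=\beta$, then $\alpha,f(\alpha),\ldots,f^{k-1}(\alpha)$ are distinct, so each critical point occurs among them at most once. Therefore, uniformly in $k$,
\begin{equation}\label{eq:ram}
e_{f^k}(\alpha)\ll1.
\end{equation}

\begin{prop}\label{prop:split}
There is a constant $c_2$ such that, for every $k\ge1$, the vectors $w_m$ with $m\ge c_2k$ can be written as $w_m=w_m'+w_m''$ with $w_m',w_m''\ge0$ and
$$
\<w_m',w_l'\>+\<w_m'',w_l''\>\ll d^{-k/2}\qquad(m\ne l).
$$
If $x=\beta$, one can take $w_m'=0$.
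\end{prop}

\begin{proof}
Let $A=f^{-k}(\beta)$. Let $\theta$ be the maximum of the vectors $\lambda(\alpha,\alpha')$ over distinct $\alpha,\alpha'\in A$, with $\theta=0$ if $|A|=1$. This vector is Galois invariant, so it is a vector over $K$, and $\|\theta\|\ll d^{2k}$.

For a place $v\notin S_0$ of $K$, write $P\sim_vP'$ if $\lambda(P,P')(v)>\theta(v)$. This is an equivalence relation on $\P^1(K)$ with finitely many classes, and $f$ acts on the classes. Let $t_v$ be the least $t$ such that the class of $z_t$ is periodic. Put
$$
y_m=(\lambda(z_m,\beta)-d^k\theta)^+/h_m.
$$
Let $y_m''$ be the restriction of $y_m$ to the places with $t_v\le m-k$, and set
$$
w_m'=y_m-y_m'',\qquad w_m''=y_m''+(w_m-y_m).
$$
If $y_m(v)>0$, then $z_m\sim_v\beta$. When $x=\beta$ this forces $t_v=0$, so that $w_m'=0$.

Choose $c_3\ge1$ so that Proposition~\ref{prop:bessel}(i), with $B=A$ and $Q\ll d^k$, applies to the points $z_{m-k},z_{l-k}$ whenever $m\ge c_3k$ and $l-m\ge c_3k$. Take $c_2\ge\max(m_0,c_3+4)$, and let $c_2k\le m<l$. If $l-m<c_3k$, then Lemma~\ref{lem:near} gives $\<w_m,w_l\>\ll d^{-k/2}$, which is enough. So assume that $l-m\ge c_3k$.

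If $y_m(v)$ and $y_l(v)$ are both positive, then $z_m\sim_vz_l$, and hence $t_v\le m\le l-k$. Thus $w_m'$ and $w_l'$ have disjoint supports. Moreover $\|w_m-y_m\|\ll d^{3k-m}\le d^{-k}$, and likewise for $l$. By \eqref{eq:CS}, it only remains to bound $\<y_m'',y_l''\>$.

Suppose that $y_m''(v)$ and $y_l''(v)$ are both positive. The classes of $z_{m-k}$ and $z_{l-k}$ lie on one cycle and have the same image under $f^k$. Since $f$ permutes the cycle,
$$
z_{m-k}\sim_vz_{l-k}.
$$
Now work at any place of $K(A)$ above $v$. There $\lambda(z_m,\beta)>d^k\theta$, so by \eqref{eq:pullback} some $\alpha\in A$ satisfies $\lambda(z_{m-k},\alpha)>\theta$. By \eqref{eq:ultra}, the same $\alpha$ satisfies $\lambda(z_{l-k},\alpha)>\theta$. Again by \eqref{eq:ultra}, both $\lambda(z_{m-k},\alpha')$ and $\lambda(z_{l-k},\alpha')$ are at most $\theta$ for every other $\alpha'\in A$. So \eqref{eq:pullback} and \eqref{eq:ram} give, at this place,
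$$
h_my_m\ll\lambda(z_{m-k},\alpha),\qquad h_ly_l\ll\lambda(z_{l-k},\alpha).
$$
Only the diagonal of $A\times A$ occurs, and it has at most $d^k$ elements. By the Cauchy--Schwarz inequality and Proposition~\ref{prop:bessel},
$$
\<y_m'',y_l''\>\ll\sum_{\alpha\in A}\frac{\<\lambda(z_{m-k},\alpha),\lambda(z_{l-k},\alpha)\>}{\sqrt{h_mh_l}}
\ll d^{k/2}\sqrt{\frac{h_{m-k}h_{l-k}}{h_mh_l}}=d^{-k/2}.\qedhere
$$
\end{proof}

In effect, then, each prime carries weight in at most two terms. The precise statement is the following.

\begin{corollary}\label{cor:pack}
There is a constant $c_4$ with the following property. Let $U$ be a set of $t\ge1$ integers, all at least $c_4\log(t+1)$. For $m\in U$, let $a_m$ be a non-negative multiple of $w_m$. Then every vector $G\ge0$ satisfies
$$
\sum_{m\in U}\|\min(G,a_m)\|\le2\|G\|+\frac1{2t}\sum_{m\in U}\|a_m\|.
$$
If $x=\beta$, then $2\|G\|$ can be replaced by $\|G\|$.
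\end{corollary}

\begin{proof}
Split $a_m=a_m'+a_m''$ according to Proposition~\ref{prop:split}. Pointwise,
$$
\sum_m\min(G,a_m')\le G+\sum_{m<l}\min(a_m',a_l').
$$
The last sum has norm
$$
\ll d^{-k/2}\sum_{m<l}\sqrt{\|a_m\|\,\|a_l\|}\le d^{-k/2}\,t\sum_m\|a_m\|.
$$
The same holds for the $a_m''$. Add the two estimates, and take $k$ to be a sufficiently large multiple of $\log(t+1)$, rounded up.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:single}(a) and Corollary~\ref{cor:integral}}

For periodic targets, primitive prime divisors are known to exist \cite{FG,IS}. We recall the argument, since we need uniformity in $x$.

\begin{lemma}\label{lem:periodic}
Let $\beta$ be periodic and non-exceptional. For all $m$ beyond a bound independent of $x$, there is a prime of good reduction modulo which $z_m\equiv\beta$, but $z_l\not\equiv\beta$ for all $l<m$.
\end{lemma}

\begin{proof}
Some point $\beta'$ outside the cycle of $\beta$ maps into that cycle. Let $j$ be least with $f^j(\beta')=\beta$. Enlarge $K$ and $S_0$ so that the points of the finite orbit of $\beta'$ are rational and remain distinct modulo every $v\notin S_0$. For large $m$, Lemma~\ref{lem:mass} gives a place $v\notin S_0$ with $z_{m-j}\equiv\beta'$. Then $z_m\equiv\beta$. If $m-j\le l<m$, then $z_l\not\equiv\beta$ by the choice of $j$. If $l<m-j$, then $z_l\not\equiv\beta$, because otherwise $z_{m-j}$ would reduce into the cycle.
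\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}(a)]
By Lemma~\ref{lem:periodic}, we may assume that $\beta$ is not periodic. Take $c=c_4$. If the $t$ ideals generate a group of rank $r$, then the corresponding $w_m$ span a space of dimension at most $r$. Apply Corollary~\ref{cor:pack} with $a_m=w_m/\|w_m\|$ and with $G$ from Lemma~\ref{lem:auerbach}. Since $a_m\le G$, we get $t\le2r+1/2$, and $t\le r+1/2$ if $x=\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:integral}]
Part (a) is Theorem~\ref{thm:single}(a) with $t=2|S|+1$.

For (b), put $t=4r+5$. Suppose that $z_m$ lies in the group for all $m$ in a set $U$ of $t$ integers, each at least $c\log(t+1)$, where $c$ is a large constant. The vectors $\nu(z_m)$, $m\in U$, span a space $V$ of dimension at most $r$. Since $f$ is not a monomial, $0$ and $\infty$ are not both exceptional. Up to conjugation by $1/X$ there are three cases, and each gives a contradiction.

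Suppose that neither $0$ nor $\infty$ is periodic. Take $G$ for $V$ from Lemma~\ref{lem:auerbach}. Apply Corollary~\ref{cor:pack} to the vectors $\lambda(z_m,0)/\|\nu(z_m)\|$ and to the vectors $\lambda(z_m,\infty)/\|\nu(z_m)\|$, all of which are at most $G$. Adding the results gives $t\le4r+1/2$.

Suppose that $\infty$ is exceptional and $0$ is not periodic. By \eqref{eq:pullback}, each $\lambda(z_m,\infty)$ is a multiple of $\lambda(x,\gamma)$ for an exceptional point $\gamma$. So the $\lambda(z_m,0)$ span a space of dimension at most $r+2$. The preceding proof then gives $t\le2r+4$.

Suppose finally that $0$ is periodic and non-exceptional. For $m\in U$, let $v_m$ be the prime given by Lemma~\ref{lem:periodic}. At most one earlier term is a non-unit at $v_m$. Indeed, $z_l\equiv z_{l'}\equiv\infty$ with $l<l'<m$ would give $z_{m-(l'-l)}\equiv z_m\equiv0$. Let $U_1$ be the set of $m\in U$ for which, at some prime, $z_m$ is the first non-unit among the terms indexed by $U$. The terms indexed by $U_1$ are independent, since their valuations form a triangular system. If $m\in U\setminus U_1$, then the only earlier non-unit at $v_m$ has its index in $U_1$. So the terms indexed by $U\setminus U_1$ are independent as well, and $t\le2r$.
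\end{proof}

\section{Multiplicative relations among several orbits}\label{sec:main}

\subsection{The total overlap of two orbits}

Let $(f,x,\beta)$ and $(g,y,\gamma)$ both be as in \S\ref{subsec:recur}, with degrees $d$ and $\tilde d$, and vectors $w_m$ and $\tilde w_l$. From now on, constants may depend on the starting points. Put
$$
\delta(m,l)=\<w_m,\tilde w_l\>^2,\qquad\rho(m,l)=|m\log d-l\log\tilde d|.
$$

\begin{prop}\label{prop:total}
Let $W$ be a sufficiently large integer and let $N\ge W$. Consider the pairs $(m,l)\in[W,N]^2$.
\begin{enumerate}
\item[(a)] The sum of $\delta(m,l)$ over the pairs with $\rho(m,l)\ge W$ is $O(N/W)$.
\item[(b)] If the two orbits are unrelated, the sum over the remaining pairs is $O(N/W)+o(N)$, as $N\to\infty$ with $W$ fixed.
\end{enumerate}
The constants in $O(N/W)$ do not depend on $W$.
\end{prop}

\begin{proof}
By \eqref{eq:pullback}, \eqref{eq:ram}, subadditivity and the Cauchy--Schwarz inequality,
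$$
\delta(m+i,l+j)\ll\frac1{d^m\tilde d^{\,l}}\sum_{\alpha\in f^{-i}(\beta)}\ \sum_{\alpha'\in g^{-j}(\gamma)}\<\lambda(f^m(x),\alpha),\lambda(g^l(y),\alpha')\>^2.
$$
Apply Proposition~\ref{prop:bessel} to the disjoint unions $A=\bigcup_{i<k}f^{-i}(\beta)$ and $B=\bigcup_{j<k}g^{-j}(\gamma)$. We obtain a constant $c_5$ and finite unions of curves $Z_k$ such that
\begin{equation}\label{eq:block}
\sum_{0\le i,j<k}\delta(m+i,l+j)\ll1,
\end{equation}
uniformly in $k\ge1$, provided that $m,l\ge c_5k$ and that either $\rho(m,l)\ge c_5k$ or $(f^m(x),g^l(y))\notin Z_k$. We call $(m,l)$ the corner of this square of indices.

For (a), let $R\le N$ be one of $W,2W,4W,\ldots$, and consider the pairs with $R\le\min(m,l,\rho(m,l))<2R$. They lie within distance $O(R)$ of three lines. So they meet $O(N/R)$ squares of the grid of side $k=\lfloor\varepsilon R\rfloor$, where $\varepsilon>0$ is a small constant. The corner of each such square satisfies $\min(m,l,\rho(m,l))\ge R/2\ge c_5k$. By \eqref{eq:block} these pairs contribute $O(N/R)$. Summing over $R$ proves (a).

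For (b), cover the remaining pairs by $O(N/W)$ squares of the grid of side $W$. Their corners lie in a strip $\rho\le W'$, where $W'\ll W$. Only boundedly many corners have $\min(m,l)<c_5W$, and every square contributes $O(W^2)$. By \eqref{eq:block}, it suffices to show that an irreducible curve $Y$ contains $(f^m(x),g^l(y))$ for only $o(N)$ pairs in the strip with $m,l\le N$.

Suppose not. Each $m$ occurs in $O(W')$ pairs of the strip. Fix an integer $r_0>2W'/\log d$. For infinitely many $N$, there are then $\gg N$ such pairs whose first coordinates are distinct and congruent modulo $r_0$. Order them by the first coordinate. A positive proportion of the differences $(r,s)$ of consecutive pairs have $r$ bounded. Also $r\ge r_0$ and $|r\log d-s\log\tilde d|\le2W'$, so $s$ is bounded and positive. Hence a single difference $(r,s)$ occurs infinitely often. It follows that $Y\cap(f^r,g^s)^{-1}(Y)$ is infinite. So $Y$ is invariant under $(f^r,g^s)$ and the orbits are related, a contradiction.
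\end{proof}

In a system $(C,\varphi,\pi,g)$, call a finite set $B\subset C(K)$ \emph{free} if $\pi(B)$ contains no periodic point of $g$, and $\varphi^j(B)\cap B=\emptyset$ for all $j\ge1$.

\begin{prop}\label{prop:free}
Take finitely many systems, each with a wandering point $z$ and a free set $B$. Suppose that the orbits of the points $\pi(z)$ under the maps $g$ are pairwise unrelated. Consider all the vectors $\lambda(z_m,\beta)$, from all the systems, with $\beta\in B$ and $m_0\le m\le N$. The linear relations among them form a space of dimension $o(N)$. If there is only one system, the dimension is $O(\sqrt N)$.
\end{prop}

\begin{proof}
Let $W\le\sqrt N$ be a large integer. Discard the indices $m<2W+c\log N$, where $c$ is a large constant. This changes the dimension by $O(W+\log N)$. We apply Lemma~\ref{lem:corank} to the remaining vectors $w_u=\lambda(z_m,\beta)/h_m$. They have norm $\asymp1$ by Lemma~\ref{lem:mass}, and
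\begin{equation}\label{eq:dominate}
w_u\le\overline w_u:=\lambda(\pi(z_m),\pi(\beta))/h_m.
\end{equation}
The $\overline w_u$ are vectors of the kind considered in \S\ref{subsec:recur}.

Let $t_u\ge0$ and $G=\max_ut_uw_u$. Fix a system and a point $\beta\in B$. Summing over the corresponding $u$, Corollary~\ref{cor:pack} gives
$$
\sum t_u\ll\sum\|\min(G,t_u\overline w_u)\|\le2\|G\|+O\Big(\frac1N\sum t_u\Big).
$$
So for large $N$, the hypothesis of Lemma~\ref{lem:corank} holds with $\kappa\ll1$.

It remains to sum $\<w_u,w_{u'}\>^2$ over $u\ne u'$. By \eqref{eq:dominate} and Proposition~\ref{prop:total}, the pairs with $\rho\ge W$ contribute $O(N/W)$. Likewise, the pairs from different systems with $\rho<W$ contribute $O(N/W)+o(N)$. A pair from the same system with $\rho<W$ has indices $m\le l\le m+2W$. Since $B$ is free, Lemma~\ref{lem:near} applies, and such pairs contribute $\ll\sum_{m\ge2W}d^{2W-m}\ll1$.

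The dimension is therefore $O(W+\log N+N/W)+o(N)$ for every fixed large $W$, and so it is $o(N)$. For one system the term $o(N)$ is absent, and we take $W=\lfloor\sqrt N\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}(b)]
If $\beta$ is periodic, use Lemma~\ref{lem:periodic}. Otherwise $\{\beta\}$ is free, and Proposition~\ref{prop:free} applies with $C=\P^1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first place related orbits on a common curve. We then express the zeros and poles of all the terms through a free set, and finally construct $E$.

\smallskip\noindent\emph{Step 1: common curves.}
Choose a maximal collection of pairwise unrelated orbits among the $n$ given ones. Attach every other orbit to a chosen one to which it is related. This divides the orbits into classes. Consider one class, and number its members $1,\ldots,q$, with the chosen orbit first.

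For $2\le i\le q$ there is an irreducible curve $Y_i$ which contains a point $(f_1^{m_1}(x_1),f_i^{m_i}(x_i))$ and is invariant under $(f_1^{r_1},f_i^{r_i})$. We may use the same $r_1$ and $m_1$ for all $i$, by passing to iterates and replacing $Y_i$ by its image under some $(f_1^j,\mathrm{id})$. Since $x_1$ is wandering, each $Y_i$ is finite over the first coordinate.

Hence the orbit of $(f_i^{m_i}(x_i))_{i\le q}$ under the finite map $\Phi=(f_1^{r_1},\ldots,f_q^{r_q})$ has a Zariski closure of dimension one. Some one-dimensional component is periodic under $\Phi$, and it contains a point of this orbit. After increasing the $m_i$ and replacing $\Phi$ by an iterate, we may assume that this component is invariant and contains the initial point.

Let $C$ be its normalisation. We obtain an endomorphism $\varphi$ of $C$, a point $z$ and non-constant functions $\pi_i$ such that
$$
\pi_i\circ\varphi=f_i^{r_i}\circ\pi_i,\qquad\pi_i(z)=f_i^{m_i}(x_i).
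$$
Since $\deg\varphi\ge2$, the genus of $C$ is at most one. If $q=1$, we simply take $C=\P^1$, $\varphi=f_1$ and $\pi_1=X$.

Let $\Psi$ be the finite set of functions $f_i^j\circ\pi_i$ with $i\le q$ and $0\le j<r_i$. For $m\ge m_i$ we have
\begin{equation}\label{eq:term}
f_i^m(x_i)=\psi(\varphi^k(z))\quad\text{with }\psi\in\Psi\text{ and }k=\lfloor(m-m_i)/r_i\rfloor.
\end{equation}
Let $\Sigma$ be the set of zeros and poles of the functions in $\Psi$. Replacing $z$ by a later point of its orbit, and increasing the $m_i$ accordingly, we may assume that this orbit avoids $\Sigma$.

\smallskip\noindent\emph{Step 2: a free set.}
Let $\Sigma^-=\bigcup_{j\ge0}\varphi^{-j}(\Sigma)$. The \emph{depth} of $P\in\Sigma^-$ is the least $j$ with $\varphi^j(P)\in\Sigma$.

Only finitely many points of $\Sigma^-$ lie in the forward orbit of $\Sigma$, because an infinite orbit meets $\Sigma$ only finitely often. Only finitely many $P\in\Sigma^-$ have $\pi_1(P)$ periodic, because the cycle of $\pi_1(P)$ must meet $\pi_1(\Sigma)$. Choose $L\ge1$ larger than the depth of all these points. Let $B$ be the set of points of depth $L$, and $\Sigma_0$ the set of points of smaller depth. Both are finite. By the choice of $L$, the set $\varphi^{-j}(B)$ consists exactly of the points of depth $L+j$. In particular, $B$ is free for the system $(C,\varphi,\pi_1,f_1^{r_1})$.

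Let $T=\varphi^*$ act on divisors with rational coefficients. Let $D_N$ be the $\Q$-vector space with basis
$$
[P]\quad(P\in\Sigma_0),\qquad T^j[\beta]\quad(\beta\in B,\ 0\le j\le N).
$$
Every preimage of a point of $\Sigma_0$ lies in $\Sigma_0\cup B$, so $TD_N\subset D_{N+1}$. Thus $D=\bigcup_ND_N$ is a finitely generated $\Q[T]$-module which contains $\dv\psi$ for all $\psi\in\Psi$. Write
$$
D=D_{\mathrm{tors}}\oplus\bigoplus_a\Q[T]e_a,
$$
with finitely many free generators $e_a$. The torsion part has finite dimension over $\Q$. Choose $c$ so that $D_c$ contains $D_{\mathrm{tors}}$ and the $e_a$, and so that each $\dv\psi$ is, modulo torsion, a combination of the $T^ke_a$ with $k\le c$.

\smallskip\noindent\emph{Step 3: the exceptional set.}
Carry out Steps 1 and 2 for every class, with a common $c$. Choose a number field $K$ over which the curves, the maps, the points $z$, the points of $\Sigma_0\cup B$, and a maximal independent subset of $\Gamma$ are all defined. Choose $S_0$ so that all the curves and maps have good reduction, and so that this subset consists of $S_0$-units. Then $\nu$ vanishes on $\Gamma\cap K^\times$.

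Define a linear map from $D$ to vectors by $\mathrm{ev}([P])=\lambda(z,P)$. By \eqref{eq:pullback},
$$
\mathrm{ev}(T^j[\beta])=\lambda(\varphi^j(z),\beta),\qquad\mathrm{ev}(T^k\dv\psi)=\nu\big(\psi(\varphi^k(z))\big).
$$
Extend $\mathrm{ev}$ additively to the direct sum of the modules $D$ over all classes. By Proposition~\ref{prop:free}, its kernel on the direct sum of the spaces $D_N$ has dimension $o(N)$.

List the elements $T^ke_a$ of all the classes in order of increasing $k$. Call one \emph{bad} if its image under $\mathrm{ev}$ lies in the $\Q$-span of the images of the earlier elements and of the torsion submodules. The bad elements with $k\le N$ yield linearly independent elements of the kernel in the direct sum of the $D_{N+c}$. So the set $E_0$ of exponents $k$ of bad elements has density zero.

Let $E$ be the set of $m$ such that, for some $i$, either $m<m_i$, or the integer $k$ in \eqref{eq:term} satisfies $[k,k+c]\cap E_0\ne\emptyset$. Then
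$$
|E\cap[0,N]|\ll1+|E_0\cap[0,N+c]|=o(N).
$$
If there is only one class, this quantity is $O(\sqrt N)$.

\smallskip\noindent\emph{Step 4: the relations.}
Suppose that $\prod u_j^{k_j}\in\Gamma$, where the terms $u_j$ have indices outside $E$. Partition them by class, and write $u_j=\psi_j(\varphi^{l_j}(z))$ as in \eqref{eq:term}. For each class which occurs, put
$$
F=\prod_{j\text{ in the class}}(\psi_j\circ\varphi^{l_j})^{k_j}.
$$
The sum over the classes of $\mathrm{ev}(\dv F)$ is $\nu(\prod u_j^{k_j})=0$. Modulo torsion, each $\dv F$ is a combination of elements $T^ke_a$ with $k\notin E_0$. If any of these had a non-zero coefficient, then the last such element in our list would be bad. Hence every $\dv F$ is torsion.

If $\dv F=0$, then $F$ is constant. Otherwise the support of $\dv F$ has at least two points. The divisors $T^k\dv F$ span a space of finite dimension, so their supports lie in a finite set. These supports are the preimages of the support of $\dv F$ under the maps $\varphi^k$. Thus all zeros and poles of $F$ are exceptional for $\varphi$. It follows that $C=\P^1$ and that there are exactly two such points. On moving them to $0$ and $\infty$, both $F$ and $\varphi$ become monomials.

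In either case, the functions $\psi_j\circ\varphi^{l_j}$ satisfy Definition~\ref{def:functional}. So the product over each class is functional.\qed

\begin{proof}[Proof of Corollary~\ref{cor:unrelated}]
Each class now consists of one orbit, with $\varphi=f_i$ and $\Psi=\{X\}$. Given a non-trivial relation among distinct terms with indices outside $E$, Step 4 shows that $p(T)\dv X$ is torsion for some $i$ and some non-zero $p\in\Z[T]$. Then $\dv X$ is torsion. So $0$ and $\infty$ are both exceptional, and $f_i$ is a monomial, contrary to hypothesis. The bound for $n=1$ was obtained in Step 3.
\end{proof}

\section{Counting dependent tuples}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Since $f_i$ is not a monomial, one of $0,\infty$ has an infinite backward orbit. So there are a non-periodic point $\beta_i$ and an integer $j_i\ge0$ with $f_i^{j_i}(\beta_i)\in\{0,\infty\}$. Choose $K$ and $S_0$ so that all the data are rational and the $f_i$ have good reduction. For large $m$, say $m\ge m_0$, put
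$$
\nu_{i,m}=\nu(f_i^m(x_i)),\qquad a_{i,m}=\lambda(f_i^{m-j_i}(x_i),\beta_i)/\|\nu_{i,m}\|.
$$
By \eqref{eq:pullback} and Lemma~\ref{lem:mass}, we have $a_{i,m}\le|\nu_{i,m}|/\|\nu_{i,m}\|$ and $\|a_{i,m}\|\ge\varepsilon$ for a constant $\varepsilon>0$. Uniformly for vectors $G\ge0$ with $\|G\|\le n^2$,
\begin{equation}\label{eq:few}
\#\{m\ge m_0:\|\min(G,a_{i,m})\|\ge\varepsilon/n\}\ll1.
\end{equation}
Indeed, if $t$ such indices all exceed $j_i+c_4\log(t+1)$, then Corollary~\ref{cor:pack} gives $t\varepsilon/n\le2n^2+1/2$.

Take a tuple $(m_1,\ldots,m_n)$ counted by $M^*(N)$, and write $\nu_i=\nu(f_i^{m_i}(x_i))$. There is a relation $\sum k_i\nu_i=0$ with every $k_i\ne0$. We specify the indices in stages. We begin with those less than $m_0$, for which there are $O(1)$ possibilities.

Suppose that $m_i$ has been specified for all $i$ in a proper subset $I$ of $\{1,\ldots,n\}$. Let $G_I$ be given by Lemma~\ref{lem:auerbach} for the span of the $\nu_i$ with $i\in I$. Choose $i\notin I$ with $\|k_i\nu_i\|$ maximal. The relation shows that $\|\sum_{j\in I}k_j\nu_j\|\le n\|k_i\nu_i\|$. Hence
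$$
a_{i,m_i}\le\frac{|\nu_i|}{\|\nu_i\|}\le nG_I+\sum_{j\notin I\cup\{i\}}\frac{|\nu_j|}{\|\nu_j\|}.
$$
So $\|\min(G,a_{i,m_i})\|\ge\varepsilon/n$ for one of the summands $G$ on the right. If $G=nG_I$, then \eqref{eq:few} leaves $O(1)$ possibilities for $m_i$. If $G=|\nu_j|/\|\nu_j\|$, it leaves $O(N)$ possibilities for the pair $(m_i,m_j)$. Thus each stage specifies either one index in $O(1)$ ways, or two indices in $O(N)$ ways. This proves that $M^*(N)\ll N^{\lfloor n/2\rfloor}$.

Every dependent tuple has a minimal dependent subtuple, of some length $s\ge1$. Therefore
$$
M(N)\ll\sum_{s=1}^nN^{\lfloor s/2\rfloor+n-s}\ll N^{n-1}.
$$
This exponent is attained when two of the orbits coincide.

It remains to show that the exponent $q=\lfloor n/2\rfloor$ is attained. Let $g=X^2+1$, take all $x_i=0$, and for $1\le j\le q$ put
$$
f_{2j-1}=g,\qquad f_{2j}(X)=b_j\,g(X/b_j).
$$
If $n$ is even, let $b_1,\ldots,b_{q-1}$ be distinct primes and let $b_q=(b_1\cdots b_{q-1})^{-1}$. If $n$ is odd, let $b_1,\ldots,b_q$ be distinct primes, and put $f_n=X^2+b_1\cdots b_q$ and $m_n=1$. Take $m_{2j}=m_{2j-1}$, so that the corresponding terms have ratio $b_j$.

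Choose $m_2,m_4,\ldots,m_{2q}$ in turn. By Corollary~\ref{cor:integral}(b), there are $\gg N^q$ choices for which the numbers $g^{m_{2j}}(0)$ are independent modulo the group generated by the $b_j$. For each such choice, the $n$ terms satisfy exactly one relation up to multiples, and this relation involves all of them. Hence $M^*(N)\gg N^q$.
\end{proof}

\end{document}
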